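\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Fourier knots of type $(1,1,2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Soret and Ville that every knot is isotopic to a Fourier knot of type $(1,1,2)$, obtained by adding one small harmonic to a Lissajous knot.
\end{abstract}

\section{Introduction}

A knot is a Fourier knot of type $(i,j,k)$ if its three coordinates are sums of $i$, $j$ and $k$ harmonics (cf.\ \cite{K}, \cite{La}). Those of type $(1,1,1)$ are the Lissajous knots of \cite{BHJS}. They always have a symmetry, which excludes many knots, the trefoil among them.

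Lamm \cite{La} showed that every knot nevertheless has a projection which is a Lissajous curve. Hence it is of type $(1,1,k)$ for some $k$, and he raised the question of whether $k$ is bounded. Two terms were found to suffice for twist knots and small two-bridge knots in \cite{BDHZ}, and for torus knots in \cite{H}. The general case is due to Soret and Ville \cite{SV}:

\begin{thm}\label{main}
Every knot in $\R^3$ is isotopic to a Fourier knot of type $(1,1,2)$.
\end{thm}

We prove it with curves of the form
\begin{equation}\label{form}
t\mapsto\bigl(\cos nt,\ \ \sin(pt+\phi)+\epsilon\sin(p+1)t,\ \ \sin Nt\bigr).
\end{equation}

The outline is that of \cite{SV}. A small harmonic is added to a Lissajous projection so that the parameters of its nodes, which are expanded by Lagrange's formula, become rationally independent. Kronecker's theorem then gives a single harmonic with the required crossings. This use of Kronecker's theorem goes back to Koseleff and Pecker \cite{KP1}; see also \cite{KP2}. Most of the work in \cite{SV} lies in the independence. It is obtained there from a Wronskian with one row for each node, by pairing the nodes and analysing three cases in cyclotomic fields. For this the frequencies must be prime, which calls for a refinement of Lamm's theorem.

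Two observations let us do without all of this.
\begin{itemize}
\item We take the added frequency to be $p+1$ and treat the phase $\phi$ as a variable. In a linear relation between the nodes, the terms from one family of nodes are then isolated by their poles in $\phi$, and the remaining terms by their highest harmonic in $\phi$. (Pecker \cite{P} also varies a phase to obtain independence, for billiards in an ellipse.)
\item The lemma which replaces a height function by one harmonic can be used twice, with a quarter turn of space in between. Its first use, on a plat, produces the Lissajous projection, so Lamm's theorem is proved along the way.
\end{itemize}
Apart from elementary facts about isotopies, we quote only the plat presentation of knots, Lagrange's formula and Kronecker's theorem.

Section \ref{term} fixes the terminology. The nodes of the deformed Lissajous curve are computed in Section \ref{nodes} and shown to be independent in Section \ref{indep}. Theorem \ref{main} is proved in Section \ref{proof}.

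\section{Terminology}\label{term}

\subsection{Knots and shadows}

A \emph{knot} is a smooth embedding of $\R/2\pi\Z$ in $\R^3$. A smooth path of embeddings extends to an ambient isotopy; in particular, a $C^1$-small perturbation of a knot is an isotopic knot. A \emph{harmonic} is a function $A\cos(mt+\tau)$, with $m$ a positive integer and $A,\tau\in\R$.

Throughout, $n$ is an \emph{odd} positive integer. A \emph{node} of a closed plane curve is an unordered pair of distinct points of $\R/2\pi\Z$ with the same image. By a \emph{shadow} we mean an immersed closed curve $t\mapsto(\cos nt,y(t))$ with finitely many nodes.

\subsection{Nodal parameters}

If $\{t,s\}$ is a node of a shadow, then $\cos nt=\cos ns$, so $t-s$ or $t+s$ is a multiple of $2\pi/n$. As usual (cf.\ \cite{BDHZ}), we call the node of type I in the first case and of type II otherwise. It can be written uniquely as $\{c+u,c-u\}$ with
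\[
\begin{array}{llll}
\text{type I:}& u=\pi k/n, & 1\le k\le (n-1)/2, & c\in\R/2\pi\Z;\\[2pt]
\text{type II:}& c=\pi k/n, & 0\le k\le n-1, & 0<u<\pi.
\end{array}
\]
Its \emph{nodal parameter} $v$ is $c$ for type I and $u$ for type II. In both cases the node has abscissa $\pm\cos nv$.

A shadow is \emph{independent} if $\pi$ and the parameters $v_1,\dots,v_M$ of all its nodes are linearly independent over $\Q$.

\section{Nodes of deformed Lissajous shadows}\label{nodes}

In this section and the next we fix an integer $p>1$ with $p\equiv1\pmod{2n}$, put $q=p+1$, and study the curves
\[
L_{\epsilon,\phi}(t)=\bigl(\cos nt,\ \sin(pt+\phi)+\epsilon\sin qt\bigr).
\]

\subsection{The displacement of a node}

All the nodes will be described by one function. By the implicit function theorem, for small $w$ and all real $\theta$ the equation
\begin{equation}\label{kepler}
\sin p\delta=w\sin(\theta+q\delta)
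\end{equation}
has a unique solution $\delta=G(w,\theta)$ near $0$, and $G$ is analytic. Write
\[
G(w,\theta)=\sum_{r\ge1}P_r(\theta)\,w^r .
\]

\begin{lem}\label{degree}
$P_r$ is an odd trigonometric polynomial of degree exactly $r$.
\end{lem}

\begin{proof}
Equation \eqref{kepler} is preserved by $(\delta,\theta)\mapsto(-\delta,-\theta)$, so $P_r$ is odd.

Lagrange's formula \cite[\S7.32]{WW} says that if $\Phi$ is holomorphic near $0$, then the coefficient of $w^r$ in the small solution of $\delta=w\Phi(\delta)$ is $\frac1r\Res_{\delta=0}(\Phi(\delta)/\delta)^r\,d\delta$. Hence
\[
P_r(\theta)=\frac1r\Res_{\delta=0}\left(\frac{\sin(\theta+q\delta)}{\sin p\delta}\right)^{r}d\delta ,
\]
which is a trigonometric polynomial of degree at most $r$. Put $X=e^{2ip\delta}$ and $a=(p+q)/2p$. The coefficient of $e^{ir\theta}$ in $P_r$ is
\[
\frac1r\Res_{\delta=0}\left(\frac{e^{iq\delta}}{2i\sin p\delta}\right)^{r}d\delta
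=\frac1{2ipr}\Res_{X=1}\frac{X^{ar-1}}{(X-1)^r}\,dX
=\frac1{2ipr}\binom{ar-1}{r-1}.
\]
It is not zero, because $a>1$.
\end{proof}

\subsection{The nodal parameters of the deformation}

Put
\[
a_k=2\cos\frac{\pi k}n,\qquad
b_k(\phi)=-\frac{\cos(2\pi k/n)}{\cos(\pi k/n+\phi)},\qquad
\psi=\frac\pi2+\frac qp\Bigl(\frac\pi2-\phi\Bigr).
\]
Since $n$ is odd, neither $\cos(\pi k/n)$ nor $\cos(2\pi k/n)$ vanishes for any integer $k$.

\begin{lem}\label{list}
For $(\epsilon,\phi)$ in a small open disc $U$ centred at the origin, $L_{\epsilon,\phi}$ is a shadow. Its nodal parameters are
\begin{align*}
v^{I}_{kl}&=\frac{\pi/2-\phi+\pi l}{p}+G\Bigl(\epsilon a_k,\ \psi+\frac{\pi l}p\Bigr),
&&1\le k\le\tfrac{n-1}2,\quad 0\le l<2p,\\
v^{II}_{kl}&=\frac{\pi l}{p}+G\Bigl(\epsilon b_k(\phi),\ \frac{\pi l}p\Bigr),
&&0\le k\le n-1,\quad 0<l<p.
\end{align*}
\end{lem}

\begin{proof}
Modulo $2\pi$ we have $p\cdot\pi k/n\equiv\pi k/n$ and $q\cdot\pi k/n\equiv2\pi k/n$. The derivative of the first coordinate vanishes only at the points $\pi k/n$. There the derivative of the second is close to $p\cos(\pi k/n)\ne0$, so the curve is immersed.

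The second coordinate takes the same value at $c+u$ and $c-u$ exactly when
\[
\cos(pc+\phi)\sin pu+\epsilon\cos qc\,\sin qu=0 .
\]
For the two types of node this reads
\[
\text{(I)}\quad\cos(pv+\phi)+\epsilon a_k\cos qv=0,
\qquad
\text{(II)}\quad\sin pv=\epsilon b_k(\phi)\sin qv .
\]
When $\epsilon=0$, each equation has $2p$ simple roots on the circle, namely $v_l=(\pi/2-\phi+\pi l)/p$ for (I) and $v_l=\pi l/p$ for (II). For small $\epsilon$ there is therefore exactly one root $v_l+\delta$ near each $v_l$, and there is no other root. In (II) the roots $0$ and $\pi$ do not move and give no node, so only $0<l<p$ is retained. The retained roots are not multiples of $\pi/n$, since $p$ is prime to $n$, so they do give nodes of type II.

Finally substitute $v=v_l+\delta$ and use $q\cdot\pi l/p=\pi l+\pi l/p$. After cancelling $(-1)^l$, the equations become
\[
\sin p\delta=\epsilon a_k\sin\Bigl(\psi+\frac{\pi l}p+q\delta\Bigr),
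\qquad
\sin p\delta=\epsilon b_k(\phi)\sin\Bigl(\frac{\pi l}p+q\delta\Bigr),
\]
and both are instances of \eqref{kepler}.
\end{proof}

\section{$\Q$-linear independence of the nodal parameters}\label{indep}

\begin{prop}\label{generic}
For almost every $(\epsilon,\phi)\in U$ the shadow $L_{\epsilon,\phi}$ is independent.
\end{prop}

\begin{proof}
Consider a combination with rational coefficients, not all zero,
\[
F=\lambda_0\pi+\sum\lambda_{kl}\,v^I_{kl}+\sum\mu_{kl}\,v^{II}_{kl}.
\]
It is an analytic function on $U$, so either it vanishes identically or its zero set has measure zero. There are only countably many such $F$, so it is enough to exclude the first case.

Suppose that $F\equiv0$. For each $r\ge1$, the coefficient of $\epsilon^r$ gives
\begin{equation}\label{rel}
\sum_{k,l}\lambda_{kl}\,a_k^r\,P_r\Bigl(\psi+\frac{\pi l}p\Bigr)
+\sum_k b_k(\phi)^r\sum_l\mu_{kl}\,P_r\Bigl(\frac{\pi l}p\Bigr)=0 .
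\end{equation}
This holds for small $\phi$, and hence as an identity between meromorphic functions of $\phi\in\mathbb{C}$.

\smallskip
\emph{Type II.} The first sum in \eqref{rel} is entire. At $\phi=\pi/2-\pi k/n$ the function $b_k$ has a pole, while the $b_{k'}$ with $k'\neq k$ are regular. Therefore
\[
\sum_{l=1}^{p-1}\mu_{kl}\,P_r\Bigl(\frac{\pi l}p\Bigr)=0\qquad\text{for all $k$ and $r$.}
\]
By Lemma \ref{degree}, the $P_r$ span the space of odd trigonometric polynomials, that is, of the functions $\sin\theta\cdot Q(\cos\theta)$ with $Q$ a polynomial. Such a function can take arbitrary values at the points $\pi l/p$, $0<l<p$. So every $\mu_{kl}$ is zero.

\smallskip
\emph{Type I.} What remains of \eqref{rel} is a trigonometric polynomial in $\psi$ which vanishes identically. By Lemma \ref{degree}, its coefficient of $e^{ir\psi}$ is a nonzero multiple of the sum below, so
\[
\sum_{k,l}\lambda_{kl}\bigl(a_ke^{i\pi l/p}\bigr)^r=0\qquad\text{for all }r\ge1 .
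\]
For $1\le k\le(n-1)/2$ the $a_k$ are positive and distinct, and $0\le l<2p$. Thus the numbers $a_ke^{i\pi l/p}$ are nonzero and distinct, and this Vandermonde system forces every $\lambda_{kl}$ to be zero.

\smallskip
Then $\lambda_0=0$ as well, which is a contradiction.
\end{proof}

\section{Proof of the Theorem}\label{proof}

We prove the following more precise statement.

\begin{prop}\label{precise}
Let $K$ be a knot and let $n$ be an odd integer not less than its bridge number. There are positive integers $p,N\equiv1\pmod{2n}$ and numbers $\epsilon,\phi>0$ such that the curve \eqref{form} is a knot isotopic to $K$, and such that deleting the term in $\epsilon$ leaves a Lissajous knot. For a fixed $p$, the numbers $\epsilon$ and $\phi$ can be taken arbitrarily small, with $N$ depending on them.
\end{prop}

Theorem \ref{main} follows, because the quarter turn
\[
\rho(x,y,z)=(x,z,-y)
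\]
is a rotation and takes \eqref{form} to a curve of type $(1,1,2)$.

\subsection{Kronecker's theorem}

Kronecker's theorem \cite[Theorem 442]{HW} states that if $\pi,\omega_1,\dots,\omega_M$ are linearly independent over $\Q$, then the points $(m\omega_1,\dots,m\omega_M)$, $m=1,2,\dots$, are dense in $(\R/2\pi\Z)^M$.

\begin{lem}\label{height}
Let $(\cos nt,y(t),z(t))$ be a knot whose first two coordinates form an independent shadow, and let $d$ be a positive multiple of $2n$. There is an integer $N>1$, $N\equiv1\pmod d$, such that $(\cos nt,y(t),\sin Nt)$ is an isotopic knot.
\end{lem}

\begin{proof}
If $N\equiv1\pmod{2n}$, then at a node $\{c+u,c-u\}$ with parameter $v$,
\begin{equation}\label{diff}
\sin N(c+u)-\sin N(c-u)=
\begin{cases}
2\sin(\pi k/n)\,\cos Nv&\text{(type I)},\\
2\cos(\pi k/n)\,\sin Nv&\text{(type II)}.
\end{cases}
\end{equation}
In each case the first factor is nonzero and does not depend on $N$. By Kronecker's theorem for $\omega_j=dv_j$, the points $(Nv_1,\dots,Nv_M)$ with $N=1+md$ are dense in the torus. So we can choose $N$ such that, at every node, \eqref{diff} has the sign of the nonzero number $z(c+u)-z(c-u)$.

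For $0\le\sigma\le1$, the height function $(1-\sigma)z(t)+\sigma\sin Nt$ then takes different values at the two points of each node. Since the shadow is immersed, this gives a path of embeddings between the two curves.
\end{proof}

\subsection{Lissajous shadows}

The next lemma is a form of Lamm's theorem \cite{La}.

\begin{lem}\label{lamm}
Let $K$ and $n$ be as in Proposition \ref{precise}. Then $K$ is isotopic to a knot $(\cos nt,\sin pt,h(t))$, with $p>1$, $p\equiv1\pmod{2n}$ and $h$ smooth.
\end{lem}

\begin{proof}
A knot of bridge number at most $n$ is the plat closure of a braid on $2n$ strands (cf.\ \cite[Chapter 5]{B}). Draw such a plat for $K$ horizontally, so that the critical points of the abscissa $x$ are $n$ nondegenerate maxima on the line $x=1$ and $n$ nondegenerate minima on the line $x=-1$. The crossings lie on distinct vertical lines $x=\cos\alpha_j$, with $0<\alpha_j<\pi$. By sliding them slightly to the left or right, we make $\pi,\alpha_1,\dots,\alpha_M$ linearly independent over $\Q$.

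As maxima and minima alternate along the knot, we can parametrize it as $(\cos nt,y(t),z(t))$. This parametrization is smooth and regular at the extrema too: there the Morse lemma gives a coordinate $\xi$ with $x=\pm(1-2\xi^2)$, and $\xi=\sin(nt/2)$ when $t$ is measured from the extremum.

The nodal parameters satisfy $\cos nv_j=\pm\cos\alpha_j$, so $nv_j\in\pm\alpha_j+\pi\Z$ and the shadow is independent. By Lemma \ref{height}, $K$ is isotopic to $(\cos nt,y(t),\sin pt)$ for some $p>1$ with $p\equiv1\pmod{2n}$. Now apply $\rho$ and put $h=-y$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{precise}]
Take $p$ and $h$ from Lemma \ref{lamm}. For all small $(\epsilon,\phi)$, the curve $(L_{\epsilon,\phi}(t),h(t))$ is $C^1$-close to $(\cos nt,\sin pt,h(t))$, so it is a knot isotopic to $K$. By Proposition \ref{generic} we can choose $\epsilon,\phi>0$, as small as we like, with $L_{\epsilon,\phi}$ independent and $\phi/\pi$ irrational. Lemma \ref{height}, with $d=2np$, replaces $h(t)$ by $\sin Nt$. The result is the curve \eqref{form}, and it is isotopic to $K$.

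It remains to see that $(L_{0,\phi}(t),\sin Nt)$ is embedded, that is, that \eqref{diff} is nonzero at each node of $L_{0,\phi}$. These nodes are listed in Lemma \ref{list}. For type I, $v/\pi$ is irrational, so $\cos Nv\ne0$. For type II, $\sin Nv=\sin(\pi l/p)\neq0$.
\end{proof}

\begin{rem}
Although it is not needed, $n$ and $p$ can be taken prime, as the frequencies are in \cite{SV}. Indeed, sliding the crossings in the proof of Lemma \ref{lamm} moves each $v_j$ freely in an interval, without changing the type or the index $k$. If these intervals are longer than $\pi/p$, then $\cos pv$ and $\sin pv$ take both signs on each of them. By \eqref{diff}, Lemma \ref{lamm} therefore holds for every large $p\equiv1\pmod{2n}$, and Dirichlet's theorem provides a prime one.
\end{rem}

\end{document}
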